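\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IPR}{IPR}
\newcommand{\RE}{\mathbb R}
\newcommand{\SSN}{\mathbb S^{N-1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}

\title[The hot spot by comparison with a sine]
{The location of the hot spot by comparison with a sine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, Magnanini and Salani bounded from below the distance between a
maximum point of the first Dirichlet eigenfunction of a bounded open set
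and the boundary of its convex hull. We give a short proof of their
estimates, with their constants and in their generality. One comparison
with a sine in a slab shows that the distance is at least
$\pi/(2\sqrt{\la_1})$. This bound is sharp, and for convex sets it is due
to Magnanini and Poggesi. Our proof rests on the one-dimensional Wirtinger
inequality and needs no Monge--Amp\`ere measure, gradient estimate or
boundary regularity.
\end{abstract}

\maketitle

\section{Introduction}

A uniformly heated body $\Om\subset\RE^N$, $N\ge2$, cools down when its
surface is held at temperature zero. Its \emph{hot spots} at a given time
are the points where it is warmest. As time passes, the temperature takes
the shape of the first Dirichlet eigenfunction $\phi_1$, a nontrivial
solution of
\begin{equation}\label{eigen}
-\De\phi_1=\la_1(\Om)\,\phi_1\ \mbox{ and }\ \phi_1\ge0\ \mbox{ in }\Om,
\qquad \phi_1\in H^1_0(\Om).
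\end{equation}
To locate the hot spots for large times, one must therefore locate the
maximum points $x_\infty$ of $\phi_1$ (see \cite[Section 1]{BMS}).

Let $\Om$ be a bounded open set with diameter $D$ and inradius $r$, and let
$\cK$ be its closed convex hull. The main estimates of Brasco, Magnanini
and Salani \cite[Theorems 2.7 and 2.8]{BMS} are
\begin{equation}\label{intro1}
\dist(x_\infty,\pa\cK)\ge c_N\,\frac{D}{[D^2\,\la_1(\Om)]^N}
\end{equation}
and, for convex $\Om$,
\begin{equation}\label{intro2}
\dist(x_\infty,\pa\Om)\ge C_N\,r\left(\frac rD\right)^{N^2-1}.
\end{equation}
The constants are explicit, and each estimate has a finer version, which
involves the volume or the isoperimetric ratio of $\Om$. The full
statements are Theorems \ref{th:general} and \ref{th:convex} below. The
original proof follows the Alexandrov--Bakelman--Pucci method. It bounds
the volume of a polar set of $\cK$ from above by the Monge--Amp\`ere mass
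of the convex envelope of $-\phi_1$, and from below by an explicit
computation. The convex case also uses an eigenvalue inequality of Freitas
and Krej\v{c}i\v{r}\'{\i}k \cite{FK}.

In this note we derive all these estimates from the inequality (see
Theorem \ref{th:slab})
\begin{equation}\label{intro3}
\dist(x_\infty,\pa\cK)\ge\frac{\pi}{2\sqrt{\la_1(\Om)}}\,.
\end{equation}
The reason for \eqref{intro3} is as follows. Suppose that
$\Om\subset\{x_1>0\}$ and $\max\phi_1=1$. The function
$\sin(\sqrt{\la_1(\Om)}\,x_1)$ solves the same equation as $\phi_1$, and it
rises from $0$ to $1$ across a slab whose lowest Dirichlet frequency is
twice that of $\Om$. The comparison principle thus holds in the slab, so
$\phi_1$ cannot reach the value $1$ before the sine does.

The closest earlier result is due to Magnanini and Poggesi
\cite[Theorem 1.2]{MP}. They obtained the lower bound in \eqref{intro3} for
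$\dist(x_\infty,\pa\Om)$ when $\pa\Om$ is smooth and mean convex, and they
noticed that it improves on \eqref{intro2}. They integrate the gradient
estimate $|\na\phi_1|^2\le\la_1(\Om)(1-\phi_1^2)$, which goes back to Payne
and Stakgold \cite{PS}. That estimate is proved by means of a differential
inequality for a $P$-function, regularity up to the boundary, a mean
curvature identity and Hopf's lemma; nonsmooth convex sets then call for an
approximation. None of these steps occurs below. Moreover, \eqref{intro3}
holds for every bounded open set, as is needed for \eqref{intro1}. On the
other hand, it does not contain the result of \cite{MP} for mean convex
sets that are not convex.

Other bounds of order $\la_1(\Om)^{-1/2}$ have been obtained from the
Feynman--Kac formula, in \cite{RS} for simply connected planar domains and
in \cite{BL} for convex domains and non-local operators.

The comparison technique itself is classical \cite{PW}, and two of its uses
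are close to ours. Grieser \cite[Lemma 6]{Gr} controls high frequency
eigenfunctions in a boundary layer of a smooth manifold by a sine barrier.
Brasco, Prinari and Zagati \cite[Section 5]{BPZ} locate maximum points for
the sub-homogeneous Lane--Emden equation in convex sets by comparison with
one-dimensional solutions. Our observation is that a sine placed along a
supporting hyperplane, with amplitude $\max\phi_1$, already gives the sharp
bound, with no assumption on $\pa\Om$.

Section \ref{sec:slab} contains the proof of \eqref{intro3}. In Section
\ref{sec:explicit} we check, by elementary means, that it implies the
estimates of \cite{BMS} with their precise constants. The inequality for
polar sets \cite[Theorem 2.2]{BMS} is bypassed rather than reproved, and we
do not discuss the independent reflection method of that paper.

\section{Hot spots and slabs}\label{sec:slab}

From now on, $\Om$ is a nonempty bounded open set, $\la=\la_1(\Om)$, and
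$x_\infty\in\Om$ is any point at which $\phi_1$ attains its maximum. We
write $B_1$ for the unit ball of $\RE^N$.

\subsection{Preliminaries}
We use two textbook facts. The first is \emph{Wirtinger's inequality}
\begin{equation}\label{wirtinger}
\int_0^a f'(t)^2\,dt\ge\frac{\pi^2}{a^2}\int_0^a f(t)^2\,dt,
\qquad f\in H^1_0(0,a).
\end{equation}
The second is that $(\phi-w)^+\in H^1_0(\Om)$ whenever $\phi\in H^1_0(\Om)$
and $0\le w\in H^1(\Om)$. Indeed, if $\psi_n\in C^\infty_c(\Om)$ tend to
$\phi$ in $H^1$, then the functions $(\psi_n-w)^+$ have compact support,
are bounded in $H^1$ and tend to $(\phi-w)^+$ in $L^2$.

\subsection{The comparison with a sine}

\begin{teo}\label{th:slab}
For every bounded open set $\Om$,
\begin{equation}\label{quarter}
\dist(x_\infty,\pa\cK)\ \ge\ \frac{\pi}{2\sqrt{\la}}
\ \ge\ \frac{\pi\,r}{2\sqrt{\la_1(B_1)}}\,.
\end{equation}
\end{teo}

\begin{proof}
Normalize $\phi_1(x_\infty)=1$. Place the origin at a point of $\pa\cK$
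nearest to $x_\infty$. Since $\cK$ is convex, we can choose the axes so
that $\Om\subset\{x_1>0\}$. Set
\[
a=\frac{\pi}{2\sqrt\la}\,,\qquad
w(x)=\sin\bigl(\sqrt\la\,\min\{x_1,a\}\bigr),\qquad
v=(\phi_1-w)^+ .
\]
As $w\ge0$ in $\Om$, we have $v\in H^1_0(\Om)$. As $\phi_1\le1$, the
function $v$, extended by zero to $\RE^N$, vanishes outside the slab
$\{0<x_1<a\}$.

The gradient of $w$ is Lipschitz continuous, and $-\De w=\la w$ in the
slab. Testing the equations for $\phi_1$ and $w$ with $v$ gives
\[
\int_\Om|\na v|^2\,dx=\int_\Om\na(\phi_1-w)\cdot\na v\,dx
=\la\int_\Om(\phi_1-w)\,v\,dx=\la\int_\Om v^2\,dx .
\]
But \eqref{wirtinger}, applied on almost every line parallel to the
$x_1$-axis, gives
\[
\int_\Om|\na v|^2\,dx\ge\frac{\pi^2}{a^2}\int_\Om v^2\,dx
=4\la\int_\Om v^2\,dx .
\]
Hence $v=0$, that is, $\phi_1\le w$ in $\Om$. In particular
$w(x_\infty)=1$, so the first coordinate of $x_\infty$ is at least $a$.
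Therefore $\dist(x_\infty,\pa\cK)=|x_\infty|\ge a$.

Finally, $\la\le\la_1(B_1)/r^2$ because $\Om$ contains a ball of radius
$r$.
\end{proof}

\begin{oss}
The constant $\pi/2$ in the first inequality is optimal in every dimension.
For the box $(0,1)\times(0,T)^{N-1}$ with $T\ge1$, the point $x_\infty$ is
the center and its distance from the boundary is $1/2$, while
$\la=\pi^2[1+(N-1)\,T^{-2}]\to\pi^2$ as $T\to\infty$.
\end{oss}

\section{The explicit estimates}\label{sec:explicit}

The eigenfunction plays no further role: it only remains to see that the
lower bounds of \cite{BMS} are smaller than those in \eqref{quarter}. We
denote by $|\Om|$ the volume of $\Om$, by $|\pa\Om|$ its surface area, and
by $\om_k$ the volume of the unit ball of $\RE^k$.

\subsection{Two elementary lemmas}

\begin{lm}\label{lm:volume}
If $\Om$ is convex, then
\begin{equation}\label{volume}
\om_{N-1}\,r^{N-1}D\ \le\ N\,|\Om|\ \le\ D\,|\pa\Om| .
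\end{equation}
In particular, $\om_{N-1}/\om_N\le N/2$.
\end{lm}

\begin{proof}
Take $p,q\in\overline\Om$ with $|p-q|=D$, and a ball in $\Om$ with radius
$r$ and center $c$. Cut the ball by the hyperplane through $c$ orthogonal
to $p-q$. This hyperplane separates $p$ from $q$, since $|c-p|$ and $|c-q|$
are at most $D$. The two cones over the section with vertices $p$ and $q$
lie in $\overline\Om$, and their heights add up to $D$. This proves the
first inequality. The second follows from
$N|\Om|=\int_{\pa\Om}(x-c)\cdot\nu\,d\sigma$, where $\nu$ is the outer unit
normal. The last claim is the first inequality for $\Om=B_1$.
\end{proof}

The next lemma is a weak form of the Faber--Krahn inequality. We prove it
by averaging over directions, a device borrowed from the Hardy inequalities
of Davies \cite[Section 5.3]{Da} and of M.~Hoffmann-Ostenhof,
T.~Hoffmann-Ostenhof and Laptev \cite{HHL}.

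\begin{lm}\label{lm:chords}
Let $\Om$ be a bounded open set and $L=\min\{D,\,2(|\Om|/\om_N)^{1/N}\}$.
Then $L\sqrt\la\ge\pi\sqrt N$. In particular, $\la_1(B_1)\ge N\pi^2/4$.
\end{lm}

\begin{proof}
For $x\in\Om$ and $\theta\in\SSN$, let
$\rho(x,\theta)=\inf\{t>0:x+t\theta\notin\Om\}$. The chord of $\Om$ through
$x$ in the direction $\theta$ has length
$\ell(x,\theta)=\rho(x,\theta)+\rho(x,-\theta)$. For
$\psi\in C_c^\infty(\Om)$, inequality \eqref{wirtinger} on each such chord
gives
\begin{equation}\label{chords}
\int_\Om(\theta\cdot\na\psi)^2\,dx\ge
\pi^2\int_\Om\frac{\psi^2}{\ell(x,\theta)^2}\,dx .
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over $\theta$. Polar coordinates
centered at $x$ show that $\om_N\langle\rho^N\rangle\le|\Om|$. Since
$\ell\le D$ and
$\langle\ell\rangle=2\langle\rho\rangle\le2\langle\rho^N\rangle^{1/N}$, we
get $\langle\ell\rangle\le L$, and so $\langle\ell^{-2}\rangle\ge L^{-2}$ by
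Jensen's inequality. The mean of \eqref{chords} now yields
$\int_\Om|\na\psi|^2\,dx\ge N\pi^2L^{-2}\int_\Om\psi^2\,dx$, which is the
claim. For $B_1$ we have $L=2$.
\end{proof}

The averaging is needed only for \eqref{general1} below. The other three
estimates use just $D\sqrt\la\ge\pi\sqrt N$, for $\Om$ or for $B_1$, and
this also follows by enclosing the set in a cube of side $D$.

\subsection{General sets and convex sets}

\begin{teo}[{\cite[Theorem 2.7]{BMS}}]\label{th:general}
For every bounded open set $\Om$,
\begin{align}
\dist(x_\infty,\pa\cK)&\ge N^{N-1}\,\om_{N-1}\,
\frac{D}{\bigl(|\Om|^{1/N}\,D\,\la\bigr)^N}\,,\label{general1}\\
\dist(x_\infty,\pa\cK)&\ge 2^N N^{N-1}\,\frac{\om_{N-1}}{\om_N}\,
\frac{D}{(D^2\,\la)^N}\,.\label{general2}
\end{align}
\end{teo}

\begin{proof}
We have $D\ge L$, $|\Om|\ge\om_N(L/2)^N$ and $\om_{N-1}/\om_N\le N/2$. By
Lemma \ref{lm:chords}, both right-hand sides are therefore at most
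\[
\frac{2^{N-1}N^N}{(L\sqrt\la)^{2N-1}}\,\frac1{\sqrt\la}
\ \le\ \sqrt N\left(\frac{2}{\pi^2}\right)^{N}\frac{\pi}{2\sqrt\la}
\ <\ \frac{\pi}{2\sqrt\la}\,,
\]
where the last step uses $\sqrt N<2^N$. Theorem \ref{th:slab} concludes the
proof.
\end{proof}

\begin{teo}[{\cite[Theorem 2.8]{BMS}}]\label{th:convex}
Let $\Om$ be convex, with isoperimetric ratio
$\IPR(\Om)=|\pa\Om|\,|\Om|^{1/N-1}$. Then
\begin{align}
\dist(x_\infty,\pa\Om)&\ge r\left[
\frac{\om_{N-1}\,N^{2N-1}}{\la_1(B_1)^N}\,\IPR(\Om)^{-N}
\left(\frac rD\right)^{N-1}\right],\label{convex1}\\
\dist(x_\infty,\pa\Om)&\ge r\left[
\frac{(2^NN)^{N-1}}{\la_1(B_1)^N}\,\frac{\om_{N-1}}{\om_N}
\left(\frac rD\right)^{N^2-1}\right].\label{convex2}
\end{align}
\end{teo}

\begin{proof}
By \eqref{volume},
\[
\IPR(\Om)^N=\left(\frac{|\pa\Om|}{|\Om|}\right)^{N}|\Om|
\ \ge\ \om_{N-1}\,N^{N-1}\left(\frac rD\right)^{N-1},
\]
so the bracket in \eqref{convex1} is at most $[N/\la_1(B_1)]^N$. Since
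$r/D\le1/2$ and $\om_{N-1}/\om_N\le N/2$, the bracket in \eqref{convex2} is
at most $2^{-N}[N/\la_1(B_1)]^N$. Now $\la_1(B_1)\ge N\pi^2/4$ gives
\[
\left[\frac{N}{\la_1(B_1)}\right]^N
\le\ \sqrt N\left(\frac4{\pi^2}\right)^{N}\frac{\pi}{2\sqrt{\la_1(B_1)}}
\ <\ \frac{\pi}{2\sqrt{\la_1(B_1)}}\,.
\]
As $\pa\cK=\pa\Om$, both estimates follow from Theorem \ref{th:slab}.
\end{proof}

\end{document}
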